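\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\eps{\varepsilon}
\def\A{\mathbb{A}}
\def\B{\mathbb{B}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\I{\mathcal{I}}
\def\BB{\mathcal{B}}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\d{{\rm d}}
\def\O{{\rm O}}
\def\Op{{\rm Op}}
\def\l{\langle}
\def\r{\rangle}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Waves with measurable dissipation]
{Wave equations with measurable dissipation:\\ stability and decay rate for almost every metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semigroup generated by the damped wave equation
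$$\ddot u-\Delta_g u+a(x)\dot u=0$$
is studied on a closed manifold of any dimension $n\geq2$, with an arbitrary nonnegative $a\in L^\infty$.
Burq and G\'erard conjectured that exponential stability is equivalent to a lower bound on the averages of $a$ over thin geodesic tubes.
The conjecture is proved here for every $a$ and almost every smooth metric in any conformal class, in the sense of prevalence.
For the same metrics, the integrals of $a$ along geodesics are continuous, the semigroup is an operator norm limit of semigroups with smooth damping, and Lebeau's formula gives the exact decay rate.
These conclusions also hold for every fixed metric and almost every small smooth deformation of $a$.
Applications to the observability time and to nowhere dense damping regions are given.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Let $(M,g)$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\geq2$, and let
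$$A=-\Delta_g+m_0,$$
where $m_0\geq0$ is a constant. Given a nonnegative $a\in L^\infty(M)$, we study the equation
\begin{equation}
\label{MAIN}
\ddot u+Au+a\dot u=0.
\end{equation}
The basic example is the indicator function of a measurable set.

Equation \eqref{MAIN} belongs to the class $\ddot u+Au+B\dot u=0$, with $B$ nonnegative and selfadjoint.
When $A$ is strictly positive and $B$ is a continuous function of $A$, Dell'Oro and Pata \cite{DP} characterized exponential stability through the values of that function on the spectrum.
A multiplication operator does not commute with $A$ in general, and the relevant object becomes the geodesic flow.
For continuous $a$, exponential stability holds exactly when the integrals of $a$ along all geodesic segments of some fixed length are positive \cite{RT,BLR}.
For smooth $a$, Lebeau \cite{LEB} expressed the best decay rate in terms of the eigenvalues and the long time geodesic averages of $a$ (see also \cite{KT}).

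Much less is known when $a$ is only measurable. Its restriction to a given geodesic has no meaning, and the set where it is positive may have structure at the scale of every wavelength. A wave might therefore avoid that set by interference.
Burq and G\'erard \cite{BG} replaced geodesics by thin tubes. They proved that the resulting {\it generalized geometric control condition} is necessary for exponential stability, and conjectured that it is sufficient.
They confirmed the conjecture on flat two-dimensional tori for positive combinations of indicators of polygons, and Rouveyrol \cite{ROU} treated certain polyhedral dampings on higher dimensional tori.
Recently, Jaye and Sethi \cite{JS} proved it on the square two-dimensional torus for $a\in H^{1/2}\cap L^\infty$, and Shin \cite{SHIN} characterized exponential stability for measurable dampings of one variable on products with a circle.
Related observability results are found in \cite{GJM,HPT}.
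In the cases just listed, both the geometry and the damping are of a special kind.

\smallskip
We are thus led to two questions.
\begin{itemize}
\item[$\diamond$] {\it Does geometric control imply exponential stability, in a general geometry, if no regularity or structure is imposed on the damping?}
\smallskip
\item[$\diamond$] {\it If so, what is the decay rate?}
\end{itemize}

\smallskip
We answer both for almost every metric. Given any nonnegative $a\in L^\infty$, the Burq--G\'erard conjecture and Lebeau's formula hold for almost every smooth metric in each conformal class [see Theorem~\ref{main}].
Behind this lies a stronger fact: the semigroups with mollified damping converge in {\it operator norm}, although the dampings need not converge in $L^\infty$.
The same is true for an arbitrary fixed metric, such as a flat or a round one, after almost every small smooth deformation of the damping [see Theorem~\ref{deform}].
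We also identify the exact observability time [see Theorem~\ref{obs}] and show that well distributed nowhere dense sets stabilize with high probability [see Theorem~\ref{cantor}].
The exceptional sets depend on $a$, and we do not settle the conjecture for every pair $(g,a)$.

\smallskip
The proof perturbs the metric by independent smooth bumps supported in thin layers.
Crossing a layer shifts the phase and the direction of a wave by a tiny random amount. This is enough to blur, on average, its interference pattern in the next layer.
The contributions of the layers to the dissipation then form a matrix martingale, up to a small drift. Concentration for such martingales controls all waves of a given frequency at once, at a cost which is only logarithmic in the frequency.

That random paths average rough functions is the principle of regularization by noise \cite{DAV,CG}, formulated in terms of prevalence in \cite{GG}.
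Concentration estimates for random potentials and weights acting on free waves were obtained by Bourgain \cite{BOU} and Mulherkar \cite{MUL}.
In Theorem~\ref{main}, by contrast, the rough weight is fixed, and the randomness enters through a smooth medium.

\section{Functional Setting and Notation}

\subsection{The semigroup}
We denote by $\l\cdot,\cdot\r$ and $\|\cdot\|$ the inner product and norm of $H=L^2(M,\d v_g)$. The latter symbol is also used for operator norms. Setting $P=A^{1/2}$, the phase space is
$$\H=\big(H^1(M)/\ker A\big)\times H,\qquad \|(u,v)\|_\H^2=\|Pu\|^2+\|v\|^2.$$
For $b\in L^\infty(M)$, let
$$\A_0(u,v)=(v,-Au),\qquad \B_b(u,v)=(0,bv),\qquad \A_b=\A_0-\B_b.$$
The operator $\A_0$ is skewadjoint with compact resolvent, so $\A_b$ has compact resolvent and generates a group $S_b(t)$.
Equation \eqref{MAIN} corresponds to $S_a(t)$, which is a contraction for $t\geq0$. Its growth bound and spectral bound are
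$$\omega_*=\lim_{t\to\infty}\frac1t\log\|S_a(t)\|,\qquad \sigma_*=\sup\{\operatorname{Re}z:z\in\sigma(\A_a)\}.$$
Exponential stability means $\omega_*<0$. We write $\|\cdot\|_{\rm ess}$ for the distance to the compact operators.

\subsection{Geodesic averages}
Let $\gamma_\rho$ be the unit speed geodesic issued from $\rho\in S^*M$. Since the Liouville measure is invariant, for $T>0$ the formula
$$\bar a_T(\rho)=\int_0^Ta(\gamma_\rho(t))\,\d t$$
defines an element of $L^\infty(S^*M)$.
Let $\Gamma_{\rho,T,\delta}$ be the $\delta$-neighborhood of $\gamma_\rho([0,T])$. The generalized geometric control condition of \cite{BG} requires that, for some $T>0$,
\begin{equation}
\label{GGCC}
\liminf_{\delta\to0}\,\inf_{\rho\in S^*M}\,\frac1{{\rm vol}(\Gamma_{\rho,T,\delta})}\int_{\Gamma_{\rho,T,\delta}}a\,\d v_g>0.
\end{equation}

\subsection{Almost every}
We use the notion of prevalence \cite{HSY}. A Borel subset of a Fr\'echet space is {\it shy} if some compactly supported Borel probability measure vanishes on all its translates. Subsets of such sets are called shy as well.
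A property holds {\it almost everywhere} if it fails only on a shy set.
Shy sets have empty interior and are stable under countable unions. In finite dimension they are the Lebesgue null sets.

\section{Exponential Stability and Decay Rate}

\noindent
Our main result is the following.

\begin{theorem}
\label{main}
Let $g_0$ be any smooth metric on $M$, and let $a\in L^\infty(M)$ be nonnegative. For almost every $W\in C^\infty(M;\R)$, the metric $g=\e^{2W}g_0$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] For every $T>0$, the function $\bar a_T$ has a continuous representative.
\smallskip
\item[{\rm (ii)}] There are smooth $a_j\geq0$, converging to $a$ in $L^1$, such that
$$\lim_{j\to\infty}\,\sup_{0\leq t\leq T}\|S_{a_j}(t)-S_a(t)\|=0,\quad\forall T>0.$$
\item[{\rm (iii)}] For every $T>0$ we have $\|S_a(T)\|_{\rm ess}=\exp(-\frac12\min\bar a_T)$. Moreover,
$$\omega_*=\max\Big\{\sigma_*,-\frac{C_\infty}2\Big\}\qquad\text{where}\qquad C_\infty=\lim_{T\to\infty}\frac1T\min_{S^*M}\bar a_T.$$
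\item[{\rm (iv)}] The semigroup $S_a(t)$ is exponentially stable if and only if \eqref{GGCC} holds for some $T>0$, and if and only if $C_\infty>0$.
\end{itemize}
\end{theorem}

In the second result the metric is not perturbed. For a smooth vector field $X$, put $\Phi_X(x)=\exp_xX(x)$.
Let $\mathcal U$ be the set of those $X$ for which $\sup|X|$ is less than the injectivity radius and $\Phi_X$ is a diffeomorphism. This is a $C^1$-open neighborhood of zero.

\begin{theorem}
\label{deform}
Let $g$ be any smooth metric on $M$, and let $a\in L^\infty(M)$ be nonnegative. For almost every $X\in\mathcal U$, properties {\rm (i)--(iv)} hold for the metric $g$ and the damping $a\circ\Phi_X$.
\end{theorem}

\begin{remark}
Exceptional sets do occur. If $a$ is the indicator of a hemisphere of the unit sphere and $T<\pi$, then $\bar a_T$ takes the values $0$ and $T$ on open sets accumulating at any covector tangent to the equator. Hence (i) fails for the round metric.
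\end{remark}

In the next section we derive (i)--(iv) from a single estimate. Sections~\ref{secred}--\ref{secdef} show that this estimate holds almost everywhere.

\section{Smoothable Dampings}
\label{secdet}

\noindent
For an integer $k\geq1$ and $b\in L^\infty(M)$, we introduce
$$\mathcal Q_k=\big\{u\in H^2(M):\|u\|+k^{-1}\|(\Delta_g+k^2)u\|\leq1\big\},\qquad
[b]_k=\sup_{u,v\in\mathcal Q_k}|\l bu,v\r|.$$
Clearly $[b]_k\leq\|b\|_{L^\infty}$.

\begin{definition}
A nonnegative $a\in L^\infty(M)$ is {\it smoothable} for $g$ if there are $a_j\in C^\infty(M)$ and constants $C_r$, $K$ and $J\geq2$ such that
\begin{equation}
\label{REG}
0\leq a_j\leq\|a\|_{L^\infty},\qquad a_j\to a\text{ in }L^1,\qquad\|a_j\|_{C^r}\leq C_r2^{jr}\quad\forall r\in\mathbb N,
\end{equation}
and
\begin{equation}
\label{KEY}
[a-a_j]_k\leq Kj^{-2}\qquad\text{whenever } j\geq J\text{ and }1\leq k\leq2^{j^2}.
\end{equation}
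\end{definition}

\begin{proposition}
\label{det}
If $a$ is smoothable for $g$, then {\rm (i)--(iv)} hold.
\end{proposition}

For $\chi\in L^1(\R)$, we consider the quantum and classical averages
$$R_\chi(b)=\int_\R\chi(t)\,\e^{\ii tP}b\,\e^{-\ii tP}\,\d t,\qquad \I_\chi b(\rho)=\int_\R\chi(t)\,b(\gamma_\rho(t))\,\d t,$$
the second one for continuous $b$. Operator integrals are taken in the strong sense. Both averages are bounded by $\|\chi\|_{L^1}\|b\|_{L^\infty}$.

We recall how they are related when $b$ is smooth. Fix $\psi\in C_c^\infty((\frac12,4);[0,1])$ equal to $1$ on $[1,2]$, and let $\chi\in C_c^\infty(\R)$.
By Egorov's theorem, $R_\chi(b)\psi(hP)$ is, up to $\O(h)$, a semiclassical pseudodifferential operator with symbol $\psi(|\xi|)\,\I_\chi b(x,\xi/|\xi|)$.
The sharp G\aa rding inequality bounds its norm from above, and coherent states bound it from below. The remainders involve finitely many derivatives of $b$ (see \cite{ZW} for this calculus). Hence there are $C,N$ such that
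\begin{equation}
\label{EGO}
\Big|\,\|R_\chi(b)\psi(hP)\|-\sup|\I_\chi b|\,\Big|\leq Ch^{1/2}\|b\|_{C^N},\qquad0<h\leq1.
\end{equation}

\begin{lemma}
\label{conv}
Assume \eqref{REG}--\eqref{KEY}, and let $\chi\in C_c^\infty(\R)$. For $i\geq j\geq J$,
$$\sup|\I_\chi(a_i-a_j)|\leq Cj^{-1}\qquad\text{and}\qquad\|R_\chi(a-a_j)\|\leq Cj^{-1/2}.$$
The constant $C$ depends only on $\chi$, $m_0$, $K$, the $C_r$ and $g$. It is uniform for $g$ in a $C^\infty$-compact set of metrics.
\end{lemma}

\begin{proof}
Let $\Pi_k=\mathbf 1_{[k-1,k)}(P)$. In the integral defining $\Pi_lR_\chi(b)\Pi_k$, we factor out $\e^{\ii t(l-k)}$ and integrate by parts six times. Since $\|(P-k)\Pi_k\|\leq1$, we get
$$\|\Pi_lR_\chi(b)\Pi_k\|\leq C(1+|k-l|)^{-6}\|\Pi_lb\Pi_k\|.$$
A unit vector in the range of $\Pi_l$ belongs to $C(1+|k-l|)^2\mathcal Q_k$. Therefore
\begin{equation}
\label{BLOCK}
\|\Pi_lR_\chi(b)\Pi_k\|\leq C(1+|k-l|)^{-4}[b]_k.
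\end{equation}
By Schur's test and \eqref{KEY},
\begin{equation}
\label{LOW}
\big\|R_\chi(a-a_j)\mathbf 1_{[0,2^{j^2})}(P)\big\|\leq Cj^{-2},\qquad j\geq J.
\end{equation}
We apply \eqref{EGO} to $b=a_{j+1}-a_j$ with $h=2^{3-j^2}$. Using \eqref{LOW} for $j$ and $j+1$, we find
$$\sup|\I_\chi(a_{j+1}-a_j)|\leq Cj^{-2}+C2^{Nj-j^2/2}\leq Cj^{-2}.$$
Summation gives the first claim.

Next, we show that $\|R_\chi(a-a_j)\Pi_k\|\leq C/j$ for every $k$. For $k\leq2^{j^2}$ this follows from \eqref{LOW}.
Otherwise, choose $i>j$ with $2^{(i-1)^2}<k\leq2^{i^2}$, and split $a-a_j=(a-a_i)+(a_i-a_j)$.
The first part is controlled by \eqref{LOW}. For the second one we use the first claim and \eqref{EGO} with $h=1/(k-1)$, noting that $\psi(hP)\Pi_k=\Pi_k$. This gives
$$\|R_\chi(a-a_j)\Pi_k\|\leq Ci^{-2}+Cj^{-1}+C2^{Ni-(i-1)^2/2}\leq Cj^{-1}.$$
Taking the geometric mean with \eqref{BLOCK},
$$\|\Pi_lR_\chi(a-a_j)\Pi_k\|\leq Cj^{-1/2}(1+|k-l|)^{-2},$$
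and Schur's test yields the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
By Lemma~\ref{conv} and density, $\I_\chi a_j$ converges uniformly and $\|R_\chi(a-a_j)\|\to0$ for every $\chi\in L^1(\R)$. The convergence is uniform for $\chi$ in compact subsets of $L^1(\R)$.

\smallskip
\noindent{\sc Item (i).}
Take $\chi=\mathbf 1_{[0,T]}$. The continuous functions $\I_\chi a_j$ converge uniformly. They also converge to $\bar a_T$ in $L^1(S^*M)$, by \eqref{REG}.

\smallskip
\noindent{\sc Item (ii).}
In the variables $w_\pm=(v\pm\ii Pu)/\sqrt2$, the equation with damping $b$ reads
$$\dot w_\pm=\pm\ii Pw_\pm-\frac b2(w_++w_-).$$
This embeds $\H$ isometrically in $H\times H$, with a complement of dimension at most one on which the evolution is trivial. Define
\begin{equation}
\label{GRAM}
G_b(t)=\int_0^tS_0(-s)\B_bS_0(s)\,\d s.
\end{equation}
Its diagonal entries are $\frac12R_\chi(b)$, with $\chi=\mathbf 1_{[-t,0]}$ and $\chi=\mathbf 1_{[0,t]}$.
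Its other entries are $\frac12R'_\chi(b)$ for the same $\chi$, where
$$R'_\chi(b)=\int_\R\chi(s)\,\e^{\ii sP}b\,\e^{\ii sP}\,\d s.$$
For $\chi\in C_c^\infty(\R)$, integration by parts gives
$\|\Pi_lR'_\chi(b)\Pi_k\|\leq C(k+l)^{-4}\|\Pi_lb\Pi_k\|$.
So $R'_\chi(b)$ is compact, and $\|R'_\chi(a-a_j)\|\to0$ by dominated convergence. Both facts extend to $\chi\in L^1(\R)$. Altogether,
\begin{equation}
\label{GCONV}
\sup_{0\leq t\leq T}\|G_{a_j}(t)-G_a(t)\|\to0.
\end{equation}

Now let $G,\tilde G$ be strongly $C^1$ families of bounded operators vanishing at $t=0$, and put $D=\tilde G-G$.
If $Z'=-G'Z$ and $\tilde Z'=-\tilde G'\tilde Z$, with $Z(0)=\tilde Z(0)=I$, differentiation shows that
\begin{equation}
\label{PARTS}
\tilde Z^{-1}Z-I=\tilde Z^{-1}DZ-\int_0^t\tilde Z^{-1}(\tilde G'D-DG')Z\,\d s.
\end{equation}
For $G=G_b$, the solution is $Z(t)=S_0(-t)S_b(t)$. Taking $G=G_a$ and $\tilde G=G_{a_j}$, all the factors other than $D$ are bounded on $[0,T]$ uniformly in $j$. Thus (ii) follows from \eqref{GCONV}.

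\smallskip
\noindent{\sc Item (iii).}
For smooth $b\geq0$ the formula for the essential norm is classical (cf.\ \cite{KT,LEB}), and we recall the argument.
Apply \eqref{PARTS} to $G_b$ and its diagonal part. Since $D$ is compact, $S_0(-T)S_b(T)$ coincides modulo compact operators with the diagonal matrix of entries
$\e^{\mp\ii TP}\e^{T(\pm\ii P-b/2)}$.
By Egorov's theorem, these are pseudodifferential operators of order zero with principal symbols
$$\exp\Big(-\frac12\int_0^Tb(\gamma_\rho(\mp t))\,\d t\Big),$$
and their essential norms are the maxima of these symbols.
Choosing $b=a_j$ and passing to the limit by (i) and (ii), we obtain the formula for $a$.

The function $T\mapsto\min\bar a_T$ is superadditive, so $C_\infty$ exists and equals $\sup_TT^{-1}\min\bar a_T$. The essential growth bound of $S_a(t)$ is then $-C_\infty/2$.
For any strongly continuous semigroup, the growth bound is the maximum of the essential growth bound and the spectral bound. Furthermore, only finitely many spectral points have real part at least $w$, whenever $w$ exceeds the essential growth bound \cite[Corollary IV.2.11]{EN}. This proves (iii).

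\smallskip
\noindent{\sc Item (iv).}
Exponential stability implies \eqref{GGCC} by \cite{BG}.

Assume next that $C_\infty>0$, so that $a\neq0$. Only finitely many eigenvalues of $\A_a$ have real part at least $-C_\infty/4$. To get $\omega_*<0$, it suffices to exclude imaginary ones.
If $\A_a(u,v)=\ii\lambda(u,v)$ with $\lambda\in\R$, the energy identity gives $av=0$, and then $Av=\lambda^2v$.
By unique continuation, a nonzero eigenfunction cannot vanish on a set of positive measure. Hence $v=0$ and $Au=0$, that is, $(u,v)=0$ in $\H$.

It remains to show that \eqref{GGCC} fails for every $T$ when $C_\infty=0$. In that case there is a geodesic $\gamma=\gamma_\rho$ with
$$\int_{-1}^{T+1}a_j(\gamma(t))\,\d t\to0.$$
Given $t_0\in[0,T]$, take a small hypersurface through $\gamma(t_0)$ orthogonal to $\gamma$, with coordinates $y$ centered at that point.
For some $\tau<1$, its normal geodesics of length $2\tau$, centered on the hypersurface, smoothly foliate a neighborhood of $\gamma(t_0)$.
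Call $\rho_y$ their initial covectors, and $N_\delta$ the union of those with $|y|<\delta$. Then
$$\int_{N_\delta}a\,\d v_g=\lim_{j\to\infty}\int_{N_\delta}a_j\,\d v_g\leq C\int_{|y|<\delta}\bar a_{2\tau}(\rho_y)\,\d y={\rm o}(\delta^{n-1}),$$
because $\bar a_{2\tau}$ is continuous and vanishes at $\rho_0$.
A fixed finite number of sets $N_{C\delta}$ cover $\Gamma_{\rho,T,\delta}$, whose volume is at least $c\delta^{n-1}$. So \eqref{GGCC} fails.
\end{proof}

\section{Reduction to One-Way Propagators}
\label{secred}

\noindent
We fix a metric $g_0$ and a compact set $\K\subset C^\infty(M;\R)$. We consider $g=\e^{2W}g_0$ with $W\in\K$, and write $h=1/k$. All constants are uniform in $W$ and $h$.
Our aim is to bound $[b]_k$ by matrices which evolve in one space variable.

\subsection{Charts}
Given two $g_0$-unit covectors $\xi_1,\xi_2$ at a point $x$, there is a unit vector on which both have absolute value greater than $\frac12$: normalize the longer of $\xi_1\pm\xi_2$.
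Take normal coordinates about a hypersurface through $x$ orthogonal to this vector. We obtain a chart
$$(s,y)\in(-3\ell,3\ell)\times B,\qquad|\xi|_{g_0}^2=\sigma^2+r(s,y,\eta),$$
centered at $x$. Here $(\sigma,\eta)$ are dual to $(s,y)$, and $B\subset\R^{n-1}$ is a small ball.
We regard $B$ as a subset of $Y=(\R/2\pi\mathbb Z)^{n-1}$ and, after shrinking the chart, extend $r$ to a smooth positive definite quadratic form for all $y\in Y$.
We choose concentric balls $B''\Subset B'\Subset B$, and a real $\zeta\in C_c^\infty(B)$ equal to $1$ on $B'$. The set $(-\ell,\ell)\times B''$ is called the {\it core} of the chart.

The triples $(x,\xi_1,\xi_2)$ form a compact set. We can therefore fix finitely many such charts, and a fine smooth partition of unity $\{\chi_\alpha\}$ on the $g_0$-cosphere bundle, with the following property.
\begin{itemize}
\item[$(*)$] If the supports of $\chi_\alpha$ and $\chi_{\alpha'}$ have intersecting projections to $M$, then both lie over the core of one chart, and each is contained in $\{\sigma>\frac12\}$ or in $\{\sigma<-\frac12\}$.
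\end{itemize}
In each chart we fix a smooth $0\leq\theta\leq1$, compactly supported in the core, equal to $1$ near the projections of all the supports that lie over the core. These choices depend only on $g_0$.

\subsection{Propagators}
Take $c_0>0$ with $16c_0\leq\e^{2W}$ for all $W\in\K$. Choose smooth real functions $F,F_0$ such that
$$F(t)=\begin{cases}\sqrt t&t\geq c_0,\\0&t\leq0,\end{cases}\qquad
F_0(t)=\begin{cases}1&t\geq3c_0,\\0&t\leq2c_0.\end{cases}$$
In a given chart, for $|s|\leq2\ell$ and $(y,\eta)\in T^*Y$, we set
$$E=\e^{2\zeta W}-r,\qquad q=F(E),\qquad\beta=F_0(E).$$
Both $q$ and $\beta$ vanish for $|\eta|$ larger than some fixed $R$. On $Y$ we use the quantization
$$\Op(q)v(y)=\sum_{\nu\in\mathbb Z^{n-1}}q(s,y,h\nu)\,\hat v(\nu)\,\e^{\ii\nu\cdot y}.$$
Let $\Pi$ be the projection onto the frequencies $|h\nu|\leq R+1$, and put
$$Q(s)=\tfrac12\Pi\big(\Op(q)+\Op(q)^*\big)\Pi.$$
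Inserting $\Pi$ changes this operator only by $\O(h^\infty)$. For $\iota=\pm1$, define the unitary operators $U_\iota(s)$ on $L^2(Y)$ by
$$h\partial_sU_\iota=\ii\iota\,Q(s)U_\iota,\qquad U_\iota(-2\ell)=I.$$
They commute with $\Pi$. The essential point is that $U_\iota(s)$ depends only on the values of $W$ at levels $s'\leq s$ of the chart.

Finally, for two signs $\iota_1,\iota_2$ and $b\in L^\infty(M)$, we define
$$N_b(s)=U_{\iota_2}(s)^*\,\Op(\beta)^*\,(\theta b)(s,\cdot)\,\Op(\beta)\,U_{\iota_1}(s),\qquad T_b(s)=\int_{-2\ell}^sN_b(s')\,\d s'.$$
Since $\Op(\beta)=\Op(\beta)\Pi$, these may be viewed as matrices acting on the range of $\Pi$, whose dimension is at most $Ck^{n-1}$.

\begin{lemma}
\label{red}
If $\|b\|_{L^\infty}\leq1$, then
$$[b]_k\leq Ch+C\max\,\sup_{|s|\leq2\ell}\|T_b(s)\|,$$
the maximum being taken over the charts and the signs.
\end{lemma}

\begin{proof}
Extend each $\chi_\alpha$ homogeneously of degree zero. Then multiply it by a function of $|\xi|_{g_0}$ which is compactly supported in $(0,\infty)$ and equals $1$ near all values of $\e^W$, $W\in\K$.
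Quantize the resulting symbols on $M$, with kernels supported close to the projections of their supports.

Let $u,v\in\mathcal Q_k$, and call $u_\alpha,v_\alpha$ their images under these operators.
Since $\|(h^2\Delta_g+1)u\|\leq h$, ellipticity gives $u=\sum u_\alpha+\O(h)$ in $L^2$, and likewise for $v$.
It thus suffices to bound $\l bu_\alpha,v_{\alpha'}\r$ for a pair as in $(*)$.
We work in the corresponding chart and absorb the smooth density $\d v_g/\d s\,\d y$ into the operator defining $v_{\alpha'}$. Let $\iota_1,\iota_2$ be the signs of $\sigma$ on the two supports.

Over the core, the principal symbol of $-h^2\Delta_g-1$ is $\e^{-2W}(\sigma^2-E)$. At its zeros in the support of $\chi_\alpha$ we have $E=\sigma^2\geq4c_0$ and $\sigma=\iota_1q$.
Consequently $(\sigma-\iota_1q)\chi_\alpha$ and $(1-\beta)\chi_\alpha$ are smooth, compactly supported multiples of this symbol. The symbolic calculus gives
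$$(h\partial_s-\ii\iota_1Q)u_\alpha=\O(h),\qquad u_\alpha=\Op(\beta)u_\alpha+\O(h)$$
in $L^2((-2\ell,2\ell)\times Y)$.
Hence $f_1(s)=U_{\iota_1}(s)^{-1}u_\alpha(s)$ is bounded in $H_0^1((-2\ell,2\ell);L^2(Y))$. The same holds for $f_2(s)=U_{\iota_2}(s)^{-1}v_{\alpha'}(s)$. We arrive at
$$\int bu_\alpha\overline{v_{\alpha'}}\,\d s\,\d y=\int\l T_b'(s)f_1(s),f_2(s)\r_{L^2(Y)}\,\d s+\O(h),$$
and an integration by parts in $s$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{secmain}

\noindent
Smoothability is preserved under multiplication by positive constants, so we assume $0\leq a\leq1$. We regularize by the heat flow of $g_0$:
\begin{equation}
\label{HEAT}
a_j=\exp(4^{-j}\Delta_{g_0})a,\qquad b_j=a-a_j.
\end{equation}
The standard heat kernel bounds give \eqref{REG}. They also show that $b_j$ is the divergence of the vector field
$-\int_0^{4^{-j}}\nabla\exp(t\Delta_{g_0})a\,\d t$, which is $\O(2^{-j})$ in $L^\infty$. Therefore
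\begin{equation}
\label{WEAK}
\Big|\int_Mb_jf\,\d v_{g_0}\Big|\leq C2^{-j}\|f\|_{BV},
\end{equation}
first for smooth $f$, and then by approximation for all $f$ of bounded variation. Here $\|f\|_{BV}$ is the $L^1$ norm plus the total variation.

\subsection{The random metric}
Fix a nonnegative $\varphi\in C_c^\infty((0,1))$ with integral $1$. In each chart, for $j\geq2$, put
$$\eps_j=2^{-j/2},\qquad L_j=\ell j^{-8},\qquad I_{j,p}=[pL_j,(p+1)L_j).$$
With the convention $y_0=1$, we define
\begin{equation}
\label{PROBE}
V=\sum_{\rm charts}\ \sum_{j\geq2}\ \sum_{|p|\leq j^8+1}\ \sum_{m=0}^{n-1}\eps_j\,\omega_{j,p,m}\,\varphi(s/L_j-p)\,y_m\,\zeta(y).
\end{equation}
The coefficients are independent, also between different charts, and uniformly distributed on $[-1,1]$.
Since $\sum_j\eps_jL_j^{-r}<\infty$ for every $r$, the law of $V$ is a compactly supported probability measure on $C^\infty(M;\R)$.

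Fix $W_0\in C^\infty(M;\R)$. We use Section~\ref{secred} with $W=W_0+V$, the set $\K$ being the support of the law of $W$.

\begin{proposition}
\label{prob}
There are $K,C,c>0$, independent of $a$ and of $J\geq2$, such that \eqref{KEY} holds for the metric $\e^{2W}g_0$ with probability at least $1-C\e^{-cJ^4}$.
\end{proposition}

\subsection{The effect of one layer}
We fix a chart, two signs and a large $j$, and drop $j$ from $\eps_j$, $L_j$ and $I_{j,p}$.
Let $\omega_p=(\omega_{j,p,m})_{0\leq m<n}$, and let $\E_p$ denote integration in $\omega_p$ alone, all the other coefficients being frozen.
The next lemma shows that the averaged product of two waves has a gradient bounded {\it independently of their frequency}.

\begin{lemma}
\label{layer}
Let $|p|\leq j^8$, and let $f_1,f_2$ be fixed unit vectors in the range of $\Pi$. For $s\in I_p$, set
$$\Psi(s,\cdot)=\theta\;\E_{p-1}\Big[\Op(\beta)U_{\iota_1}(s)f_1\cdot\overline{\Op(\beta)U_{\iota_2}(s)f_2}\,\Big].$$
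Then $\|\Psi(s,\cdot)\|_{L^1(Y)}\leq C$ and $\|\nabla_{s,y}\Psi(s,\cdot)\|_{L^1(Y)}\leq C\eps^{-1}L^{-4}$.
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. For the second one, we convert derivatives in space into derivatives in the random coefficients.
Write $\partial_m$ for the derivative in $\omega_{j,p-1,m}$, and $v_i=U_{\iota_i}(s)f_i$. Note that $q$ and $\beta$ do not depend on $\omega_{p-1}$ at levels $s\in I_p$.
Below, $N$ is a sufficiently large integer depending only on $n$.

\smallskip
\noindent{\sc Step 1: a bilinear calculus.}
For smooth $e(y,\eta_1,\eta_2)$ supported in $|\eta_1|,|\eta_2|\leq R$, define
$$\BB(e)(y)=\sum_{\nu_1,\nu_2}e(y,h\nu_1,h\nu_2)\,\hat v_1(\nu_1)\overline{\hat v_2(\nu_2)}\,\e^{\ii(\nu_1-\nu_2)\cdot y}.$$
Writing $e=\int\check e(y,z)\,\e^{\ii(z_1\cdot\eta_1-z_2\cdot\eta_2)}\,\d z$, we have
$$\BB(e)(y)=\int\check e(y,z)\,v_1(y+hz_1)\,\overline{v_2(y+hz_2)}\,\d z.$$
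It follows that
\begin{equation}
\label{BIL}
\|\BB(e)\|_{L^1(Y)}\leq C\|e\|_{C^N}\|v_1\|\|v_2\|.
\end{equation}
Now let $\lambda(y,\eta)$ be a real symbol. Replacing $v_i$ by $\Op(\lambda)v_i$ has the same effect as multiplying $e$ by $\lambda(y,\eta_i)$, up to an error $\O(h\|e\|_{C^N}\|\lambda\|_{C^N})$ in $L^1(Y)$.
Indeed, in the integral above, the two operations differ by the operator with symbol $\lambda(y+hz_i,\eta)-\lambda(y,\eta)$ acting on a translate of $v_i$. Its norm is at most $Ch|z_i|\|\lambda\|_{C^N}$.

Put $e_*=\theta(s,y)\beta(s,y,\eta_1)\beta(s,y,\eta_2)$, so that $\Psi=\E_{p-1}\BB(e_*)$. By the rules just proved, each first derivative of $\BB(e_*)$ in $(s,y)$ has the form
\begin{equation}
\label{SPACE}
\frac\ii h\BB(e_*\tau)+\O_{L^1}(1).
\end{equation}
Here $\tau$ is either a component of $\eta_1-\eta_2$, or $\iota_1q(s,y,\eta_1)-\iota_2q(s,y,\eta_2)$.
If $\iota_1=\iota_2$, then in both cases
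\begin{equation}
\label{TAU}
\tau=\tilde\tau\cdot(\eta_1-\eta_2),
\end{equation}
with $\tilde\tau$ uniformly smooth and independent of $\omega_{p-1}$.

\smallskip
\noindent{\sc Step 2: derivatives in the coefficients.}
At a level $s'\in I_{p-1}$,
$$\partial_mq=\eps\,\varphi(s'/L-p+1)\,y_m\kappa,\qquad\text{where}\qquad\kappa=2\zeta^2\e^{2\zeta W}F'(E),$$
while $\partial_mq=0$ at all other levels.
Let $(y(s'),\eta(s'))$ be the trajectory of the Hamiltonian $-\iota q$ passing through $(y,\eta)$ at level $s$.
Duhamel's formula and Egorov's theorem for time dependent Hamiltonians \cite[Chapter 11]{ZW} give
$$\partial_mU_\iota(s)=\frac{\ii\iota\eps}h\big(\Op(\lambda_m^\iota)+\O(h)\big)U_\iota(s),$$
where
$$\lambda_m^\iota(y,\eta)=\int_{I_{p-1}}\varphi(s'/L-p+1)\,(y_m\kappa)(s',y(s'),\eta(s'))\,\d s'.$$
The remainder is uniform in $j$, since $q$ and $y_m\kappa$ are bounded in $C^\infty$ for $W\in\K$.
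The symbols $\lambda_m^\iota$ and their first derivatives in $\omega_{p-1}$ are bounded in $C^\infty$ as well. Setting
$$\Lambda_m=\iota_1\lambda_m^{\iota_1}(y,\eta_1)-\iota_2\lambda_m^{\iota_2}(y,\eta_2),$$
we infer from Step 1 that, for $e$ possibly depending on $\omega_{p-1}$,
\begin{equation}
\label{PARAM}
\partial_m\BB(e)=\frac{\ii\eps}h\BB(e\Lambda_m)+\O_{L^1}\big(\|e\|_{C^N}+\|\partial_me\|_{C^N}\big).
\end{equation}

\smallskip
\noindent{\sc Step 3: division.}
We claim that
\begin{equation}
\label{DIV}
e_*\tau=\sum_{m=0}^{n-1}e_m\Lambda_m\qquad\text{with}\qquad\|e_m\|_{C^N}+\|\partial_me_m\|_{C^N}\leq CL^{-4},
\end{equation}
the $e_m$ being supported in the support of $e_*$.
We only need to consider $y\in B''$ and $\eta$ in the ellipsoid $\{E(s,y,\eta)\geq2c_0\}$. There $q=(\e^{2W}-r)^{1/2}$ and $\kappa=\e^{2W}/q$.
For large $j$ and $|s-s'|\leq2L$ the trajectory stays over $B'$, and
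$$y(s')-y=\iota(s-s')\nabla_\eta q+\O(L^2).$$
Therefore, with remainders in $C^\infty$ of the variables $(y,\eta)$,
\begin{align}
\label{KICK0}
\lambda_0^\iota&=L\big(\e^{2W}/q+\O(L)\big),\\
\label{KICK1}
\iota(\lambda_m^\iota-y_m\lambda_0^\iota)&=\mu L^2\big(\e^{2W}\partial_{\eta_m}\log q+\O(L)\big),\qquad m\geq1.
\end{align}
The number $\mu=L^{-2}\int\varphi(s'/L-p+1)(s-s')\,\d s'$ is bounded above and below by positive constants.

If $\iota_1=-\iota_2$, then \eqref{KICK0} gives $|\Lambda_0|\geq cL$ for large $j$. We take $e_0=e_*\tau/\Lambda_0$, and $e_m=0$ for $m\geq1$.

If $\iota_1=\iota_2$, we use the concavity estimate
$$\nabla_\eta^2\log q=-\frac{\nabla_\eta^2r}{2E}-\frac{\nabla_\eta r\otimes\nabla_\eta r}{2E^2}\leq-cI.$$
The ellipsoid is convex, so we can integrate the $\eta$-derivative of \eqref{KICK1} along the segment from $\eta_2$ to $\eta_1$. This gives
$$(\Lambda_m-y_m\Lambda_0)_{1\leq m<n}=\mu L^2\mathcal M\,(\eta_1-\eta_2),$$
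where the matrix $\mathcal M(y,\eta_1,\eta_2)$ differs by $\O(L)$ from a uniformly negative definite one.
For large $j$ its inverse is bounded in $C^N$, and the first derivatives of the inverse in $\omega_{p-1}$ are $\O(L^{-2})$ in $C^N$.
Solving for $\eta_1-\eta_2$ and inserting the result in \eqref{TAU}, we obtain \eqref{DIV}.

\smallskip
\noindent{\sc Step 4: averaging.}
By \eqref{PARAM} and \eqref{DIV},
$$\frac\ii h\BB(e_*\tau)=\eps^{-1}\sum_{m=0}^{n-1}\partial_m\BB(e_m)+\O_{L^1}(\eps^{-1}L^{-4}).$$
When $\partial_m\BB(e_m)$ is integrated over the cube $[-1,1]^n$, only boundary terms remain, and these are $\O_{L^1}(L^{-4})$ by \eqref{BIL}. In view of \eqref{SPACE}, the lemma follows.
\end{proof}

\subsection{Summing over the layers}
We need the matrix Azuma inequality \cite[Theorem 7.1]{TRO}. The version below follows from the selfadjoint one by Hermitian dilation.

\begin{theorem}[Tropp]
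\label{azuma}
Let $Z_1,\ldots,Z_\nu$ be a martingale difference sequence of complex $d\times d$ matrices, with $\|Z_i\|\leq\delta$ almost surely. For every $t>0$,
$$\PP\big(\|Z_1+\cdots+Z_\nu\|\geq t\big)\leq2d\exp\Big(-\frac{t^2}{8\nu\delta^2}\Big).$$
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prob}]
As $[b_j]_k\leq1$, bounded values of $j$ are covered by enlarging $K$.
Since $\|\nabla u\|\leq Ck$ on $\mathcal Q_k$, estimate \eqref{WEAK} gives $[b_j]_k\leq C2^{-j}k$, which covers $k\leq2^{j/2}$.
We may thus take $j$ large and $2^{j/2}<k\leq2^{j^2}$. In this range, by Lemma~\ref{red}, it is enough to prove
\begin{equation}
\label{GOAL}
\sup_s\|T_{b_j}(s)\|\leq Cj^{-2}
\end{equation}
for each chart and each pair of signs. For $|p|\leq j^8$, let
$$D_p=\int_{I_p}N_{b_j}(s)\,\d s,\qquad\text{so that}\qquad\|D_p\|\leq CL.$$
These layers cover the support of $\theta$. With $\Psi$ as in Lemma~\ref{layer},
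$$\l(\E_{p-1}D_p)f_1,f_2\r_{L^2(Y)}=\int_{I_p\times Y}b_j\Psi\,\d s\,\d y.$$
By that lemma, $\mathbf 1_{I_p}\Psi$ has $BV$ norm at most $C\eps^{-1}L^{-3}$, including the jumps at the ends of $I_p$. Hence \eqref{WEAK} yields
\begin{equation}
\label{DRIFT}
\sum_p\|\E_{p-1}D_p\|\leq C2^{-j}\eps^{-1}L^{-4}\leq Cj^{-2}.
\end{equation}

We now restrict $p$ to one parity, and condition on all the coefficients except the corresponding $\omega_{p-1}$.
The matrix $D_p$ involves $W$ only at levels $s\leq(p+1)L$. Among the remaining variables, it therefore depends only on $\omega_{p-1},\omega_{p-3},\ldots$
It follows that
$$D_p-\E_{p-1}D_p$$
is a martingale difference sequence. It has at most $C/L$ terms, each of norm at most $CL$.
By Theorem~\ref{azuma}, a given partial sum exceeds $j^{-2}$ in norm with probability at most
$$Ck^{n-1}\exp(-cj^{-4}/L)\leq Ck^{n-1}\e^{-c'j^4}.$$
We take the union over the partial sums, the parities, the signs, the charts and all $k\leq2^{j^2}$. The resulting event has probability at most
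$$Cj^8\,2^{nj^2}\e^{-c'j^4}\leq C\e^{-c''j^4}.$$
Outside this event \eqref{GOAL} holds, by \eqref{DRIFT} and because an incomplete layer contributes at most $CL$. Summing the probabilities over $j\geq J$ ends the proof.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
Let $\mathcal N$ be the set of those $W$ for which the functions \eqref{HEAT} satisfy \eqref{KEY} for no choice of $J$ and $K$.
Each map $W\mapsto[b_j]_k$ is a supremum of continuous quotients, hence is lower semicontinuous. So $\mathcal N$ is a Borel set.
Letting $J\to\infty$ in Proposition~\ref{prob}, we get
$$\PP(W_0+V\in\mathcal N)=0,\quad\forall W_0\in C^\infty(M;\R).$$
Thus $\mathcal N$ is shy. For $W\notin\mathcal N$ the damping is smoothable, and Proposition~\ref{det} applies.
\end{proof}

\section{Proof of Theorem \ref{deform}}
\label{secdef}

\noindent
Again let $0\leq a\leq1$, and choose a Borel representative. We use Section~\ref{secred} with $g_0=g$ and $\K=\{0\}$, so that the propagators are deterministic.
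With $a_j$ and $b_j$ as in \eqref{HEAT}, the functions $a_j\circ\Phi_X$ satisfy \eqref{REG} for the damping $a\circ\Phi_X$.
Let $\mathcal N\subset\mathcal U$ be the set where they satisfy \eqref{KEY} for no $J,K$. It is a Borel set for the same reason as before.
By countable unions, it suffices to prove that
$$\mathcal N_\delta=\{X\in\mathcal N:{\rm dist}_{C^1}(X,\mathcal U^c)>\delta\}$$
is shy for each $\delta>0$.

Choose $\phi\in C_c^\infty((-1,2))$ equal to $1$ on $[0,1]$. Denoting by $\mathsf e_0,\ldots,\mathsf e_{n-1}$ the coordinate vector fields of each chart, we replace \eqref{PROBE} by
$$V=\delta'\sum_{\rm charts}\ \sum_{j\geq2}\ \sum_{|p|\leq j^8}\ \sum_{m=0}^{n-1}\eps_j\,\omega_{j,p,m}\,\phi(s/L_j-p)\,\zeta(y)\,\mathsf e_m.$$
The constant $\delta'>0$ is so small that always $\|V\|_{C^1}\leq\delta/3$.
Fix $X_0$ and put $X=X_0+V$. If some value of $X$ lies in $\mathcal N_\delta$, then all its values lie in a compact subset of $\mathcal U$. We may assume that this is the case.

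The functions $b_j\circ\Phi_X$ then satisfy \eqref{WEAK} with a uniform constant.
Fix a chart and $x\in I_p\times B'$, and vary $\omega_p$ alone. The vector $X(x)$ is uniformly distributed on a cube of side $2\delta'\eps$, on which $\exp_x$ is a diffeomorphism with uniform bounds.
So the law of $\Phi_X(x)$ has a density of $BV$ norm at most $C/\eps$, and \eqref{WEAK} gives
$$\big|\E_p\,b_j(\Phi_X(x))\big|\leq C2^{-j}\eps^{-1}=C2^{-j/2}.$$
For the matrices $D_p=\int_{I_p}N_{b_j\circ\Phi_X}(s)\,\d s$, it follows that $\sum_p\|\E_pD_p\|\leq Cj^{-2}$.

Restrict $p$ to one parity, and condition on all the coefficients except the corresponding $\omega_p$. By the support of $\phi$, each $D_p$ depends only on $\omega_p$.
The matrices $D_p-\E_pD_p$ are thus independent, centered and of norm at most $CL$.
Theorem~\ref{azuma} and the union bound in the proof of Proposition~\ref{prob} now give \eqref{KEY} with probability at least $1-C\e^{-cJ^4}$.
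Hence $\PP(X_0+V\in\mathcal N_\delta)=0$, and the theorem follows from Proposition~\ref{det}.\qed

\section{Applications}

\subsection{The observability time}
We say that $a$ {\it observes in time} $T$ if there is $C>0$ such that every finite energy solution of $\ddot u+Au=0$ satisfies
$$\|(u(0),\dot u(0))\|_\H^2\leq C\int_0^T\!\!\int_Ma|\dot u|^2\,\d v_g\,\d t.$$

\begin{theorem}
\label{obs}
Let $a$ be smoothable for $g$, as is almost always the case in Theorems~\ref{main} and~\ref{deform}. Then $a$ observes in time $T$ if and only if $\min\bar a_T>0$.
\end{theorem}

\begin{proof}
Observability means that the nonnegative operator $G_a(T)$ in \eqref{GRAM} is invertible on $\H$.
By Egorov's theorem and the compactness of the off-diagonal entries, the bottom of the essential spectrum of $G_{a_j}(T)$ is $\frac12\min_\rho\int_0^Ta_j(\gamma_\rho(t))\,\d t$.
By \eqref{GCONV}, that of $G_a(T)$ is $\frac12\min\bar a_T$. This proves necessity, and reduces sufficiency to injectivity.

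Assume $\min\bar a_T>0$. The same holds at all times in some interval $[T',T]$, with $T'<T$. On this interval the spaces $\ker G_a(t)$ are finite dimensional and nonincreasing.
Hence $\ker G_a(t)=\ker G_a(t+\delta)$ for some $T'\leq t<t+\delta\leq T$. This space is invariant under $S_0(s)$ for $0\leq s\leq\delta$.
If it were nontrivial, it would contain an eigenvector $(u,v)$ of $\A_0$ with $av=0$, which was excluded in the proof of (iv). So $\ker G_a(T)=\{0\}$.
\end{proof}

\subsection{Nowhere dense damping regions}
The constants in Proposition~\ref{prob} do not depend on $a$. As a result, information on the damping at a single scale gives stability with high probability.

\begin{theorem}
\label{cantor}
Let $g=\e^{2V}g_0$, with $V$ as in \eqref{PROBE}. There are $C,c>0$ with the following property. If $J\geq2$ and $0\leq a\leq1$ is measurable with
$$\exp(4^{-J}\Delta_{g_0})a\geq C/J\quad\text{on }M,$$
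then $S_a(t)$ is exponentially stable with probability at least $1-C\e^{-cJ^4}$.
\end{theorem}

\begin{proof}
Fix a nonnegative $\chi\in C_c^\infty((0,1))$ with integral $1$. On the event of Proposition~\ref{prob}, Lemma~\ref{conv} gives
$$\I_\chi a_i\geq\I_\chi a_J-C'/J\geq(C-C')/J,\qquad i\geq J,$$
with $C'$ independent of $a$, $J$ and $V$. If $C>C'$, we obtain $\min\bar a_1>0$, and hence $C_\infty>0$. Property (iv) concludes the proof.
\end{proof}

Any constant in $(0,1)$ is a weak-$*$ limit of indicators of nowhere dense compact sets.
The theorem therefore applies to such sets, of arbitrarily small volume, and gives stabilization with probability as close to $1$ as desired. Their structure at scales much smaller than $2^{-J}$ is arbitrary.

\section{Further Developments}

\noindent
We close with three problems left open by our method.

\medskip
\noindent{\bf I.}
The Burq--G\'erard conjecture for every pair $(g,a)$ remains unsolved. The hemisphere shows that it cannot be obtained by proving that all dampings are smoothable. One has to exclude directly that a wave is very small on a fixed proportion of every geodesic tube.

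\medskip
\noindent{\bf II.}
We have considered manifolds without boundary. A perturbation of the metric cannot move a gliding ray off a strictly convex boundary, so additional hypotheses on $a$ near the boundary may be needed.

\medskip
\noindent{\bf III.}
The perturbation \eqref{PROBE} uses infinitely many parameters and compactly supported bumps. We do not know whether Theorem~\ref{main} has an analogue for real analytic metrics, or for finite dimensional families.

\begin{thebibliography}{99}

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, {\it Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. {\bf 30} (1992), 1024--1065.

\bibitem{BOU} J. Bourgain, {\it On random Schr\"odinger operators on $\mathbb Z^2$}, Discrete Contin. Dyn. Syst. {\bf 8} (2002), 1--15.

\bibitem{BG} N. Burq and P. G\'erard, {\it Stabilisation of wave equations on the torus with rough dampings}, Pure Appl. Anal. {\bf 2} (2020), 627--658.

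\bibitem{CG} R. Catellier and M. Gubinelli, {\it Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. {\bf 126} (2016), 2323--2366.

\bibitem{DAV} A.M. Davie, {\it Uniqueness of solutions of stochastic differential equations}, Int. Math. Res. Not. (2007), rnm124.

\bibitem{DP} F. Dell'Oro and V. Pata, {\it Second order linear evolution equations with general dissipation}, arXiv:1811.07667.

\bibitem{EN} K.-J. Engel and R. Nagel, {\it One-parameter semigroups for linear evolution equations}, Springer, New York, 2000.

\bibitem{GG} L. Galeati and M. Gubinelli, {\it Noiseless regularisation by noise}, arXiv:2003.14264.

\bibitem{GJM} W. Green, B. Jaye and M. Mitkovski, {\it Uncertainty principles associated to sets satisfying the geometric control condition}, arXiv:1912.05077.

\bibitem{HPT} E. Humbert, Y. Privat and E. Tr\'elat, {\it Observability properties of the homogeneous wave equation on a closed manifold}, arXiv:1607.01535.

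\bibitem{HSY} B.R. Hunt, T. Sauer and J.A. Yorke, {\it Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. {\bf 27} (1992), 217--238.

\bibitem{JS} B. Jaye and R. Sethi, {\it Quantitative uniqueness and rough damping on $\mathbb T^2$}, arXiv:2608.27544.

\bibitem{KT} H. Koch and D. Tataru, {\it On the spectrum of hyperbolic semigroups}, Comm. Partial Differential Equations {\bf 20} (1995), 901--937.

\bibitem{LEB} G. Lebeau, {\it \'Equation des ondes amorties}, in Algebraic and geometric methods in mathematical physics, Kluwer, Dordrecht, 1996, 73--109.

\bibitem{MUL} S. Mulherkar, {\it Random constructions for sharp estimates of Mizohata--Takeuchi type}, arXiv:2506.05624.

\bibitem{RT} J. Rauch and M. Taylor, {\it Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. {\bf 24} (1974), 79--86.

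\bibitem{ROU} M. Rouveyrol, {\it Stabilization of the wave equation on larger-dimension tori with rough dampings}, Pure Appl. Anal. {\bf 6} (2024).

\bibitem{SHIN} H. Shin, {\it From rough local mass to logarithmic spectral ladders for damped waves}, arXiv:2606.15218.

\bibitem{TRO} J.A. Tropp, {\it User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. {\bf 12} (2012), 389--434.

\bibitem{ZW} M. Zworski, {\it Semiclassical analysis}, Amer. Math. Soc., Providence, 2012.

\end{thebibliography}

\end{document}
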